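\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\sop}{\mathrm{s}}

\begin{document}

\title{Orthomodularity and the Annihilator Types of C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bice decomposed an arbitrary C*-algebra, up to an essential ideal, into annihilator ideals of types I, II, III and IV, and asked whether type IV occurs. We characterize the type IV part of every C*-algebra by proving that the annihilators are orthomodular precisely when all dense open projections are regular. For separable C*-algebras we show that types II and III always vanish, so that type IV is the same as antiliminal, and we determine exactly when the annihilators are orthomodular. For ultrapowers and coronas of $\sigma$-unital algebras it is types II and IV that vanish, and the annihilators form the projection lattice of an AW*-algebra.
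\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The annihilators of a C*-algebra $A$ form a complete ortholattice $[A]^\perp$, which is the projection lattice when $A$ is a von Neumann algebra. The main theorem of \cite{Bice2013} (see also \cite{AkemannBice2014}) uses this lattice to produce orthogonal annihilator ideals with essential sum
\[A_\mathrm{I}\oplus A_\mathrm{II}\oplus A_\mathrm{III}\oplus A_\mathrm{IV}.\]
The first three summands come from the distributive, modular and orthomodular laws, and they extend the types of Murray and von Neumann. The fourth is the part where orthomodularity fails below every non-zero annihilator.

The first summand is well understood, as $A_\mathrm{I}^\perp$ is the largest antiliminal ideal. How $A_\mathrm{I}^\perp$ is shared among the other three was left open. Specifically, \cite{Bice2013} asks whether type IV algebras exist, whether separable finite type II algebras exist, and whether the annihilators of the CAR algebra are modular. We know of no answers in the literature. The example of non-orthomodularity given there, $C([0,1],\mathcal{K}(\ell^2))$, is of type I.

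We answer these questions by connecting them with an older one. A dense open projection $p\in A^{**}$ is \emph{regular} if $\|ap\|=\|a\|$, for all $a\in A$. Responding to Peligrad and Zsid\'o, Akemann and Eilers \cite{AkemannEilers2002} found non-regular dense open projections for $C([0,1],\mathcal{K}(\ell^2))$ and for the stabilized CAR algebra, leaving open the CAR algebra itself. Such projections turn out to be exactly what type IV detects, and the decomposition theorem sharpens as follows.

\begin{thm}\label{main}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item\label{main1} $A_\mathrm{IV}$ is the largest annihilator ideal such that every non-zero annihilator $B$ contained in it has a non-regular dense open projection in $B^{**}$.
\item\label{main2} If $A$ is separable then $A_\mathrm{II}=A_\mathrm{III}=\{0\}$. Thus $A_\mathrm{IV}$ is the largest antiliminal ideal and $A_\mathrm{I}\oplus A_\mathrm{IV}$ is essential.
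\item\label{main3} If $A$ is the corona of a $\sigma$-unital C*-algebra, or an ultrapower along a free ultrafilter on $\mathbb{N}$, then $A_\mathrm{II}=A_\mathrm{IV}=\{0\}$. Thus $A_\mathrm{III}$ is the largest antiliminal ideal and $A_\mathrm{I}\oplus A_\mathrm{III}$ is essential.
\end{enumerate}
\end{thm}

In particular, every simple separable non-elementary C*-algebra is of type IV. The first two parts are consequences of a global statement.

\begin{thm}\label{main'}
For any C*-algebra $A$, $[A]^\perp$ is orthomodular if and only if every dense open projection in $A^{**}$ is regular. For separable $A$, this holds if and only if $A$ has an essential ideal which is a $c_0$-direct sum of algebras of the form $M_n(C_0(U))$ or $\mathcal{K}(\ell^2)$.
\end{thm}

One special case has a long history. The annihilators of an AW*-algebra are automatically orthomodular, and regularity then amounts to \emph{normality}, meaning that the lattice supremum of an increasing net of projections is its supremum among all self-adjoint elements. Normality was proved for finite AW*-algebras by Wright \cite{Wright1980}, for factors by Sait\^o and Wright \cite{SaitoWright1991}, for $\sigma$-finite algebras by Ara and Mathieu \cite{AraMathieu2008}, and recently for all AW*-algebras by Arulseelan and Hanson \cite{ArulseelanHanson2026}, using Boolean-valued transfer (see also \cite{Arulseelan2026}). Theorem~\ref{main'} extends this to all C*-algebras with orthomodular annihilators and shows that no further extension is possible. We use none of these results.

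Our model is rather the theorem of Piron \cite{Piron1964} and Amemiya and Araki \cite{AmemiyaAraki1966}, that an inner product space is complete when its orthogonally closed subspaces are orthomodular. There too, a lattice identity forces an analytic conclusion.

\subsection{Outline}

In \S\ref{RI} we pass to right ideals and recall the definition of the types. We also show that the two versions of the decomposition proposed in \cite{Bice2013} \S2.14 coincide. In \S\ref{OR} we show that orthomodularity lets us embed $A$ in a Baer *-ring with projection lattice $[A]^\perp$. A transfinite Gram--Schmidt process in this ring then yields regularity. In \S\ref{CT} we treat separable algebras by a counting argument, and coronas and ultrapowers by saturation, before finishing with some examples.

\section{Right Ideals}\label{RI}

\subsection{Basic Definitions}

We fix a C*-algebra $A$, write $A^1_+$ for its positive contractions and set $\At=A+\mathbb{C}1\subseteq A^{**}$. \emph{Right ideals} are linear subspaces but need not be closed, while \emph{ideals} are closed and two-sided. We write $x\perp y$ when $x^*y=0$ and, for $S\subseteq A$, define
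\[S^\perp=\{a\in A:S^*a=\{0\}\},\qquad\langle S\rangle=S^{\perp\perp}\qquad\textrm{and}\qquad\LL(A)=\{S^\perp:S\subseteq A\}.\]
So $\LL(A)$ is a complete ortholattice of closed right ideals, with $R\vee T=\langle R+T\rangle$. It is orthoisomorphic to $[A]^\perp$ via $R\mapsto R\cap R^*$ (see \cite{Bice2013} \S3.1). As for any ortholattice, it is orthomodular precisely when, for all $R,T\in\LL(A)$,
\begin{equation}\label{om}
R\subsetneqq T\quad\Rightarrow\quad T\cap R^\perp\neq\{0\}.
\end{equation}

A closed right ideal $R$ corresponds to the hereditary C*-subalgebra $R\cap R^*$ and to the open projection $p_R=\sup(R\cap A^1_+)\in A^{**}$ (see \cite{Pedersen1979} 1.5.2 and 3.11.10). We have $R^\perp=\{a\in A:p_Ra=0\}$ and
\[\|ap_R\|=\sup\{\|ar\|:r\in R,\ \|r\|\leq1\},\]
and $p_R$ is \emph{dense} when $R^\perp=\{0\}$.

\begin{dfn}
Take right ideals $I$ and $J$ and $h\in\At_\sa$. We say
\begin{itemize}
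\item $h$ is \emph{positive on} $I$ if $z^*hz\geq0$, for all $z\in I$.
\item $I$ is \emph{tame} if every element of $\At_\sa$ positive on $I$ is positive on $\langle I\rangle$.
\item $I\subseteq J$ is \emph{large in} $J$ if $I\cap K\neq\{0\}$, for all non-zero right ideals $K\subseteq J$.
\item $I$ is \emph{large} if it is large in $A$.
\item $I$ and $J$ are \emph{very orthogonal} if they generate orthogonal ideals, i.e. if $IJ^*=\{0\}$.
\end{itemize}
\end{dfn}

Finite intersections of large right ideals are large, and $I^\perp=\{0\}$ when $I$ is large.

\subsection{Cutting Down}

For $c\in A^1_+$, let
\[E_c=\{z\in A:cz=z\}=((1-c)A)^\perp\in\LL(A).\]
Any right ideal containing $c$ contains $E_c$. These annihilators will stand in for projections.

\begin{lem}\label{Ec}\
\begin{enumerate}
\item\label{Ec1} If $a\in A_+$ and $0<t<\|a\|$ then $c=\min(a/t,1)\in a\At$, $E_c\neq\{0\}$ and $a-t$ is positive on $E_c$. In particular, every non-zero right ideal contains some $c\in A^1_+$ with $E_c\neq\{0\}$.
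\item\label{Ec2} If $R\in\LL(A)$, $c\in A^1_+$ and $cR=\{0\}$ then $R+E_c\in\LL(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{Ec1}, note that $c=a\max(a,t)^{-1}$, $0\neq(a-t)_+\in E_c$ and $a\geq tc$.

For \eqref{Ec2}, observe that if $m\in\At$ and $mS\subseteq T\in\LL(A)$ then $m^*T^\perp\subseteq S^\perp$ and hence $m\langle S\rangle\subseteq T$. Taking $S=R+E_c$, we get $w=(1-c)w+cw\in R+E_c$, for all $w\in\langle S\rangle$.
\end{proof}

\begin{lem}\label{cut}
If $h\in\At_\sa$ is not positive on a right ideal $I$ then, for some $\delta>0$, $-h-\delta$ is positive on a non-zero right ideal contained in $I$. Consequently, if $h$ is positive on a right ideal that is large in $I$ then $h$ is positive on $I$.
\end{lem}

\begin{proof}
Take $y\in I$ with $a=(y^*hy)_-\neq0$, and take $t$ and $c$ as in Lemma~\ref{Ec}\eqref{Ec1}. For $w\in E_c\subseteq aA$,
\[(yw)^*h(yw)=-w^*aw\leq-tw^*w\leq-t\|y\|^{-2}(yw)^*(yw).\]
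So $yE_c$ is non-zero and has the required property.
\end{proof}

\begin{lem}\label{twin}
If right ideals $I$ and $J$ are not very orthogonal then there is a non-zero $a\in I$ with $a^*a\in J$, and there are norm one $x\in I$ and $y\in J$ with $x^*x=y^*y$.
\end{lem}

\begin{proof}
Take $r\in I$ and $s\in J$ such that $a=rs^*$ has norm one. Then $a\in I$ and $a^*\in J$, so we may set $x=a|a|$ and $y=a^*a$.
\end{proof}

\subsection{The Types}\label{Types}

For $R\in\LL(A)$, there are two natural lattices below $R$, namely
\[[R]=\{S\in\LL(A):S\subseteq R\}\qquad\textrm{and}\qquad[R]_R=\{R\cap S^\perp:S\in[R]\}.\]
The second is a copy of the ortholattice $[B]^\perp$ of the C*-algebra $B=R\cap R^*$. The first need not be an ortholattice. It is \emph{modular} if, for $S,T,U\in[R]$,
\begin{equation}\label{mod}
S\subseteq T\quad\Rightarrow\quad T\cap(S\vee U)=S\vee(T\cap U),
\end{equation}
and \emph{orthomodular} if \eqref{mod} holds whenever $S\perp U$. For ortholattices this agrees with the usual meaning (see \cite{Bice2013} \S2.8).

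The annihilator ideals form a complete Boolean algebra. By \cite{Bice2013} \S2.11 and \S2.14, the four types partition its unit and are determined by the fact that
\[A_\mathrm{I}^\perp,\qquad(A_\mathrm{I}\vee A_\mathrm{II})^\perp\qquad\textrm{and}\qquad A_\mathrm{IV}\]
are the largest annihilator ideals containing no non-zero $R\in\LL(A)$ for which $[R]$ is distributive, modular and orthomodular respectively. Also, $[R]$ is distributive precisely when $R\cap R^*$ is commutative, and likewise for $[R]_R$ (see \cite{Bice2013} \S3.8). So, by Lemma~\ref{Ec}\eqref{Ec1}, $A_\mathrm{I}^\perp$ is antiliminal, i.e. it has no non-zero commutative hereditary C*-subalgebra. Any antiliminal ideal is orthogonal to all commutative annihilators, so $A_\mathrm{I}^\perp$ is the largest one.

A second decomposition is defined in \cite{Bice2013} \S2.14 using $[R]_R$ in place of $[R]$, and the possibility is raised there that the two differ. They do not.

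\begin{prp}\label{rel}
Take $R\in\LL(A)$ and $c\in R\cap A^1_+$, and let $E=E_c$. If either $[R]$ or $[R]_R$ is (ortho)modular then $[E]=[E]_E$ is (ortho)modular. Hence the types do not change if $[R]$ is replaced by $[R]_R$ in their definition.
\end{prp}

\begin{proof}
Given $S\in[E]$, let $S'=R\cap S^\perp$, so $cS^\perp\subseteq S'$ and $(1-c)R\subseteq S'$. If $x\perp S+S'$ then $x^*cx=0$ and hence $x\perp E$. Thus $E\subseteq S\vee S'$. If $x\in R\cap S'^\perp$ then $x^*(1-c)x=0$, so $x=cx$ and $x^*n=x^*cn=0$, for all $n\in S^\perp$. Thus $S=R\cap S'^\perp\in[R]_R$. This shows that $[E]$ is the interval below $E$ in both $[R]$ and $[R]_R$.

Now say $S\subseteq T\in[E]$ and $T\cap S^\perp=\{0\}$. If $[R]_R$ is orthomodular then $S=T$, as $S'$ is the orthocomplement of $S$ there. If $[R]$ is orthomodular then again
\[T=T\cap(S\vee S')=S\vee(T\cap S')=S.\]
The case $T=E\cap(E\cap S^\perp)^\perp$ gives $[E]=[E]_E$, and the general case then says that this ortholattice is orthomodular. Modularity implies orthomodularity and passes to intervals. The last statement now follows from Lemma~\ref{Ec}\eqref{Ec1}.
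\end{proof}

\section{Orthomodularity and Regularity}\label{OR}

\subsection{Splitting}

In an inner product space, orthomodularity makes every orthogonally closed subspace an orthogonal summand (see \cite{Piron1964} and \cite{AmemiyaAraki1966}). Here is the C*-algebra analog.

\begin{prp}\label{split}
If $\LL(A)$ is orthomodular and $R\in\LL(A)$ then
\begin{enumerate}
\item\label{split1} $R+R^\perp$ is large.
\item\label{split2} $I\cap R^\perp\neq\{0\}$, for every right ideal $I\supsetneqq R$.
\item\label{split3} $R+T$ is large in $R\vee T$, whenever $R\perp T\in\LL(A)$.
\end{enumerate}
\end{prp}

\begin{proof}\
\begin{enumerate}
\item Let $I$ be a non-zero right ideal. We may assume there is $y\in I\setminus R$, with $\|y\|<1$, and we set $t=yy^*$. As $y\notin R^{\perp\perp}$, $-t$ is not positive on $R^\perp$. Lemmas~\ref{cut} and \ref{Ec} then provide $c\in R^\perp\cap A^1_+$ such that $E_c\neq\{0\}$ and $tz\neq0$, for all non-zero $z\in E_c$. Moreover, $R+E_c\in\LL(A)$.

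The element $g=1+tc$ is invertible in $\At$ and fixes $R$ pointwise. As $g(S^\perp)=((g^*)^{-1}S)^\perp$, for all $S\subseteq A$, we have $R\subsetneqq g(R+E_c)\in\LL(A)$. By \eqref{om}, there are $r\in R$ and $z\in E_c$ with
\[0\neq r+z+tz\in R^\perp.\]
Necessarily $z\neq0$, so $0\neq tz\in I\cap(R+R^\perp)$.
\item For some $n\in R^\perp$, $-nn^*$ is not positive on $I$. By Lemma~\ref{cut}, $I$ contains a non-zero right ideal $J$ on which multiplication by $n^*$ is injective, so $J\cap R=\{0\}$. By \eqref{split1}, $J$ contains a non-zero $r+r'$ with $r\in R$ and $r'\in R^\perp$. Then $0\neq r'\in I$.
\item By orthomodularity, $(R+R^\perp)\cap(R\vee T)=R+(R^\perp\cap(R\vee T))=R+T$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Quotients}\label{Quot}

We next build a *-algebra in which these splittings become projections. It is a concrete variant of the bounded symmetric algebra of quotients of Ara and Mathieu \cite{AraMathieu2008}.

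For $m\in A^{**}$, let $D_m=\{a\in A:ma\in A\}$. If $D_m$ and $I$ are large then so is $\{a\in A:ma\in I\}$. Indeed, for any non-zero right ideal $K\subseteq D_m$, the right ideal $mK$ is either zero or meets $I$ non-trivially. It follows that
\[Q_0=\{m\in A^{**}:D_m\textrm{ and }D_{m^*}\textrm{ are large}\}\]
is a *-algebra containing $\At$. Consider its left ideal
\[N=\{m\in Q_0:mI=\{0\}\textrm{ for some large }I\}.\]
If $mI=\{0\}$, with $I$ large, then $m^*D_{m^*}\subseteq I^\perp=\{0\}$. So $N$ is self-adjoint and hence two-sided. Also $N\cap A=\{0\}$ and hence $N\cap\At=\{0\}$. We therefore regard $\At$ as a *-subalgebra of
\[Q=Q_0/N.\]
For $m\in Q$, the right ideal $D_m=\{a\in A:ma\in A\}$, now computed in $Q$, is large. Moreover, $m=0$ as soon as $m$ annihilates a large right ideal.

\begin{prp}\label{Baer}
If $\LL(A)$ is orthomodular then every $S\subseteq Q$ has a \emph{support}, i.e. a unique projection $\sop(S)\in Q$ such that, for all $m\in Q$,
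\[mS=\{0\}\quad\Leftrightarrow\quad m\,\sop(S)=0.\]
In other words, $Q$ is a Baer *-ring. For $S\subseteq A$ we have $\sop(S)Q\cap A=\langle S\rangle$, and $\sop$ is an orthoisomorphism from $\LL(A)$ onto the projections of $Q$.
\end{prp}

\begin{proof}
First take $S\subseteq A$ and let $R=\langle S\rangle$. As $R+R^\perp\subseteq D_{p_R}$, Proposition~\ref{split} gives $p_R\in Q_0$. Its image $p\in Q$ fixes $R$ pointwise and annihilates $R^\perp$, so $pQ\cap A=R$. If $mS=\{0\}$ then $m^*D_{m^*}\subseteq S^\perp=R^\perp$, so $pm^*D_{m^*}=\{0\}$ and $mp=0$. The converse and uniqueness are clear, so $p=\sop(S)$.

An arbitrary $S\subseteq Q$ has the same left annihilator as $\bigcup_{s\in S}sD_s\subseteq A$, so it too has a support. As each projection is its own support, $\sop$ maps $\LL(A)$ onto the projections, with order preserving inverse $p\mapsto pQ\cap A$. Lastly, $\sop(R^\perp)=1-\sop(R)$, as the two sides agree on $R+R^\perp$.
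\end{proof}

\subsection{Factorization}

Throughout this subsection $\LL(A)$ is orthomodular. We have no functional calculus in $Q$, so square roots must be taken in $A$ and inverses must be produced algebraically. The following notion serves both purposes.

\begin{dfn}
We say $h=h^*\in Q$ \emph{factors on} a projection $p\in Q$ if $php=\ell^*\ell$, for some $\ell\in(1-p)Qp$.
\end{dfn}

\begin{lem}\label{fac}
Take $h\in\At_\sa$, $\epsilon>0$ and a projection $p\in Q$.
\begin{enumerate}
\item\label{fac1} If $h$ factors on $p$ then it factors on every projection $p'\leq p$.
\item\label{fac2} If $h$ factors on $p$ then it is positive on $pQ\cap A$.
\item\label{fac3} If $h-\epsilon$ factors on $p$ then $php$ is invertible in $pQp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ witness the factorization in each case. For \eqref{fac1}, use $\ell p'$. For \eqref{fac2}, note that $z^*hz=(\ell z)^*(\ell z)\in A_+$ when $z\in pQ\cap D_\ell$, and apply Lemma~\ref{cut}.

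For \eqref{fac3}, consider the idempotent $e=p+\epsilon^{-1/2}\ell$, which satisfies $ep=e$, $pe=p$ and $e^*e=\epsilon^{-1}php$. Its support $q$ satisfies $qe=e$ and, as $(1-e)e=0$, also $eq=q$. Thus
\[e^*e\,pqp=e^*eqp=e^*qp=e^*p=p.\]
Taking adjoints shows that $pqp$ is a two-sided inverse of $e^*e$ in $pQp$.
\end{proof}

Factorizations can be read off from the support of a graph. The idea goes back to Kaplansky's method of adding orthogonal partial isometries (see \cite{Kaplansky1951} and \cite{Berberian1972}).

\begin{lem}\label{graph}
Take $h=h^*\in Q$ and families $(v_j)$ and $(w_j)$ in $Q$ such that
\[v_i^*w_j=0\qquad\textrm{and}\qquad v_i^*hv_j=w_i^*w_j,\qquad\textrm{for all }i,j.\]
Then $h$ factors on the support $p$ of $(v_j)$.
\end{lem}

\begin{proof}
We have $pw_j=0$, for all $j$, and we may replace $h$ by $php$. Then $(hv_i-w_i)^*(v_j+w_j)=0$, for all $i$ and $j$. So the support $q$ of $(v_j+w_j)$ satisfies
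\[q(v_j+w_j)=v_j+w_j\qquad\textrm{and}\qquad q(hv_j-w_j)=0.\]
Adding these, we see that $\ell=(1-p)q(p+h)\in(1-p)Qp$ satisfies $\ell v_j=w_j$. Hence $v_i^*(h-\ell^*\ell)v_j=0$, for all $i$ and $j$, which gives $h-\ell^*\ell=p(h-\ell^*\ell)p=0$.
\end{proof}

We now come to the main step. Gram--Schmidt orthogonalization needs inverses, and an induction on the number of generators lets Lemma~\ref{fac} supply them. (The square root used in the finite case is related to Brown's factorizations of quasi-multipliers \cite{Brown2017}.)

\begin{prp}\label{GS}
Take $S\subseteq A$ such that $1$ factors on $\sop(S)$. If $h\in\At_\sa$, $\epsilon>0$ and $h-\epsilon$ is positive on the right ideal generated by $S$, then $h$ factors on $\sop(S)$.
\end{prp}

\begin{proof}
We use induction on $\kappa=|S|$, for all $h$ and $\epsilon$ simultaneously. Let $P=\sop(S)$ and take $u\in(1-P)QP$ with $u^*u=P$.

If $S$ is finite then $b=\sum_{s\in S}ss^*$ has support $P$. Also $bhb\in A_+$, and $d=\sqrt{bhb}$ lies in the closed right ideal $\langle S\rangle$. So Lemma~\ref{graph} applies to $v=b$ and $w=ud$.

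If $S$ is infinite, enumerate it as $(s_\beta)_{\beta<\kappa}$ and let $P_\alpha=\sop(\{s_\beta:\beta<\alpha\})$, for $\alpha<\kappa$. These projections increase to $P$. By Lemma~\ref{fac}\eqref{fac1} and the inductive hypothesis, $h-\epsilon/2$ factors on each $P_\alpha$. So, by Lemma~\ref{fac}, $h$ is positive on each $P_\alpha Q\cap A$, and $php$ has an inverse $(php)^{-1}$ in $pQp$ whenever $p\leq P_\alpha$ for some $\alpha<\kappa$.

We recursively choose ordinals $\alpha_j<\kappa$ and mutually orthogonal non-zero $z_j\in P_{\alpha_j}Q\cap A_+$. At stage $j$, let $p_j=\sop(\{z_i:i<j\})\leq P$, and stop if $p_j=P$. Otherwise, let $\alpha_j$ be least with $P_{\alpha_j}\nleq p_j$. For $i<j$ we have $p_i\leq p_j$ and hence $\alpha_i\leq\alpha_j$, so $p_j<P_{\alpha_j}$. We can therefore define
\[t_j=1-(p_jhp_j)^{-1}h,\qquad\textrm{which satisfies}\qquad p_jht_j=0.\]
Let $z_j$ be a non-zero positive element of the non-zero right ideal $(P_{\alpha_j}-p_j)Q\cap D_{t_j}$. As the $z_j$ are distinct, the recursion eventually stops.

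Set $v_j=t_jz_j\in A$, so $v_j-z_j\in p_jQ$. If $m\in Q$ annihilates every $v_j$ then, by induction on $j$, it annihilates every $z_j$. Thus $(v_j)$ has support $P$. For $i<j$ we have $v_i\in p_jQ$ and hence
\[v_i^*hv_j=v_i^*p_jht_jz_j=0.\]
As $v_j\in P_{\alpha_j}Q\cap A$, the element $v_j^*hv_j$ of $A$ is positive. It lies in $z_jQ\cap A\subseteq\langle z_j\rangle$, so its square root $d_j$ lies in $\langle z_j\rangle$ too. The $d_j$ are thus mutually orthogonal elements of $PQ$. Hence $w_j=ud_j$ satisfies $v_i^*w_j=0$ and $w_i^*w_j=d_id_j=v_i^*hv_j$, for all $i$ and $j$. Now apply Lemma~\ref{graph}.
\end{proof}

\begin{cor}\label{smalltame}
A right ideal $I$ is tame if $1$ factors on $\sop(I)$.
\end{cor}

\begin{proof}
If $h$ is positive on $I$ then, for all $\epsilon>0$, $h+\epsilon$ factors on $\sop(I)$ and so is positive on $\langle I\rangle$, by Lemma~\ref{fac}\eqref{fac2}.
\end{proof}

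\subsection{Regularity}

It remains to remove the hypothesis from Corollary~\ref{smalltame}.

\begin{thm}\label{omreg}
For any C*-algebra $A$, the following are equivalent.
\begin{enumerate}
\item\label{omreg1} $\LL(A)$ is orthomodular.
\item\label{omreg2} Every right ideal is tame.
\item\label{omreg3} Every dense open projection in $A^{**}$ is regular.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{itemize}
\item[\eqref{omreg1}$\Rightarrow$\eqref{omreg2}] Say $h\in\At_\sa$ is positive on $I$. By Zorn's lemma, there is a maximal right ideal $R\supseteq I$ on which $h$ is positive. It suffices to show that $R\in\LL(A)$. We first claim that
\begin{equation}\label{absorb}
J\subseteq R\textrm{ is a tame right ideal}\quad\Rightarrow\quad\langle J\rangle\subseteq R.
\end{equation}
Given $b\in R$ and $\epsilon>0$, let $d=b^*hb+\epsilon$ and form the Schur complement $k=h-hbd^{-1}b^*h\in\At_\sa$. For all $x\in A$ and $z\in\At$,
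\[(bz+x)^*h(bz+x)+\epsilon z^*z=x^*kx+(z+d^{-1}b^*hx)^*d(z+d^{-1}b^*hx).\]
Taking $x\in J$ and $z=-d^{-1}b^*hx$ shows that $k$ is positive on $J$, and hence on $\langle J\rangle$. Taking $x\in\langle J\rangle$ and $z=1$ then gives $(b+x)^*h(b+x)\geq-\epsilon$. So $h$ is positive on $R+\langle J\rangle$, and \eqref{absorb} follows by maximality.

Take a maximal family of pairs $(x_i,y_i)$ of non-zero elements of $R$ such that $x_i^*x_i=y_i^*y_i$ and all the elements involved are mutually orthogonal. Let $X=\langle\{x_i\}_i\rangle$ and $Y=\langle\{y_i\}_i\rangle$. By Lemma~\ref{graph}, $1$ factors on $\sop(X)$ and on $\sop(Y)$. So $X,Y\subseteq R$, by Corollary~\ref{smalltame} and \eqref{absorb}.

Next take a maximal orthogonal family $(Z_i)$ of non-zero elements of $\LL(A)$ contained in $R\cap(X+Y)^\perp$, and let $Z=\bigvee Z_i$. By Lemma~\ref{twin} and the maximality of our family of pairs, the $Z_i$ are pairwise very orthogonal. Given non-zero $z\in Z$, we have $z^*r\neq0$ for some $i$ and $r\in Z_i$. Then $zz^*r$ is non-zero and lies in the ideal generated by $Z_i$, so
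\[zz^*r\in Z\cap\bigcap_{j\neq i}Z_j^\perp=Z_i,\]
where the equality comes from \eqref{om}. Thus $\sum Z_i$ is large in $Z$. It is therefore tame, by Lemma~\ref{cut}, and so $Z\subseteq R$.

By Proposition~\ref{split}\eqref{split3} and Lemma~\ref{cut}, the sum of two orthogonal elements of $\LL(A)$ is tame. Two more applications of \eqref{absorb} give $F=X\vee Y\vee Z\subseteq R$. By Lemma~\ref{Ec}\eqref{Ec1} and the maximality of $(Z_i)$, $R\cap F^\perp=\{0\}$. Hence $R=F\in\LL(A)$, by Proposition~\ref{split}\eqref{split2}.

\item[\eqref{omreg2}$\Rightarrow$\eqref{omreg3}] If $p_R$ is dense and $a\in A$ then $\|ap_R\|^2-a^*a$ is positive on $R$ and hence on $\langle R\rangle=A$. So $\|a\|\leq\|ap_R\|$.

\item[\eqref{omreg3}$\Rightarrow$\eqref{omreg1}] Take $R\subseteq T$ in $\LL(A)$ with $T\cap R^\perp=\{0\}$. The open projection $p=p_R+p_{T^\perp}$ of $R+T^\perp$ is then dense. For $t\in T$ and $n\in R^\perp$ we have $n^*pt=0$, so regularity gives, for all $z\in\At$,
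\[\|(t+n)z\|=\|p(t+n)z\|=\|p(t-n)z\|=\|(t-n)z\|.\]
Taking $z=(|t-n|^2+\epsilon)^{-1/2}$ and letting $\epsilon\to0$ yields $|t+n|^2\leq|t-n|^2$, i.e. $t^*n+n^*t\leq0$. Replacing $n$ by $nn^*t$, we get $n^*t=0$. Thus $T\subseteq R^{\perp\perp}=R$, which verifies \eqref{om}.\qedhere
\end{itemize}
\end{proof}

This is the first half of Theorem~\ref{main'}. By Proposition~\ref{rel}, $A_\mathrm{IV}$ is the largest annihilator ideal containing no non-zero annihilator $B$ with $[B]^\perp$ orthomodular. Applying Theorem~\ref{omreg} to these $B$ proves Theorem~\ref{main}\eqref{main1}.

\section{Computing the Types}\label{CT}

\subsection{Orthogonal Copies}

Both remaining parts of Theorem~\ref{main} depend on having room for infinitely many orthogonal copies of small pieces of the algebra.

\begin{lem}\label{halve}
Let $R$ be a non-zero closed right ideal contained in an antiliminal ideal. Then $R$ contains mutually orthogonal closed right ideals $Y_0,Y_1,\ldots$, none of which is very orthogonal to a non-zero right ideal contained in $R$.
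\end{lem}

\begin{proof}
Call a closed right ideal $Y\subseteq R$ \emph{full} if it has the last property. As $R$ is full, it suffices to find two orthogonal full right ideals in any full $Y$. Take a maximal family of non-zero pairs $x_i\perp y_i$ in $Y$ with $x_i^*x_i=y_i^*y_i$, such that distinct pairs generate orthogonal ideals. The closed right ideals generated by $(x_i)$ and by $(y_i)$ are orthogonal and generate the same ideal $K$. If they were not full, $R\cap K^\perp$ would be non-zero and so, as $Y$ is full,
\[\{0\}\neq Y(R\cap K^\perp)^*\subseteq Y\cap K^\perp.\]
The hereditary C*-subalgebra corresponding to $Y\cap K^\perp$ would be non-commutative and hence contain some $a\neq0$ with $a^2=0$ (see \cite{Dixmier1977} 2.12.21). The pair $(a,|a|)$ would then contradict maximality.
\end{proof}

\begin{dfn}
A non-zero right ideal $I$ is \emph{movable} if, for every sequence $(I_j)_{j\geq1}$ of non-zero right ideals contained in $I$, there are norm one $x_j\in I_j$ and mutually orthogonal $y_j\in I^\perp$ with $x_j^*x_j=y_j^*y_j$.
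\end{dfn}

\begin{lem}\label{movable}
If $A\neq\{0\}$ has no non-zero ideal of the form $M_n(C_0(U))$ then $A$ has a movable right ideal.
\end{lem}

\begin{proof}
If $A$ is antiliminal, apply Lemma~\ref{halve} with $R=A$. Then $Y_0$ is movable, as Lemma~\ref{twin} lets us choose $y_j\in Y_j$.

Otherwise $A$ has a non-zero hereditary C*-subalgebra $C_0(T)$. For open $U\subseteq T$, the closed left ideal $H_U=\{y\in A:y^*y\in C_0(U)\}$ is a Hilbert $C_0(U)$-module under $x^*y$, whose algebra of compact operators is the ideal $\overline{\mathrm{span}}(H_UH_U^*)$ of $A$. Fix a non-zero $y_0\in C_0(T)_+$. We show that $y_0A$ is movable.

Say we have mutually orthogonal $y_0,\ldots,y_{j-1}\in H_T$. Take non-zero $r\in I_j\subseteq y_0A$ and set $e=rr^*\in I_j\cap C_0(T)$. Choose a non-empty open $U$ on which $e>0$ and on which each $y_i^*y_i$ is either identically zero or bounded away from zero. Let $F$ be the set of $i<j$ of the second kind. For $y\in H_U$, each $y_i^*y$ lies in $C_0(U)$ and vanishes unless $i\in F$. So
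\[y'=y-\sum_{i\in F}y_i\,\frac{y_i^*y}{y_i^*y_i}\in H_U\]
is orthogonal to $y_0,\ldots,y_{j-1}$. If $y'$ were always zero, $(f_i)\mapsto\sum_{i\in F}y_i(f_i/|y_i|)$ would be a unitary from $C_0(U)^F$ onto $H_U$, and $M_{|F|}(C_0(U))$ would be a non-zero ideal of $A$. Hence some $y'\neq0$, and we let $x_j$ and $y_j$ be the normalizations of $e|y'|$ and $y'e$.
\end{proof}

\subsection{Separable Algebras}

The example in \cite{AkemannEilers2002} sums countably many small perturbations, each of which escapes weakly to zero near one point of a dense set. We borrow this idea, with annihilators in place of points. Rather than verify density for a particular sum, we produce continuum many candidates and show that only countably many can fail.

\begin{prp}\label{nonreg}
If $A$ is separable, has no minimal projections and has a movable right ideal $I$, then $A^{**}$ contains a non-regular dense open projection.
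\end{prp}

Here a minimal projection is a non-zero projection $p$ with $pAp=\mathbb{C}p$.

\begin{proof}
Take $c\in I\cap A^1_+$ with $Z=E_c\neq\{0\}$, and let $(a_k)_{k\geq1}$ be dense in the unit sphere of $Z$. Applying Lemma~\ref{Ec}\eqref{Ec1} to $a_ka_k^*$, we get non-zero $Z_k\in[Z]$ with
\[\|a_k^*x\|\geq\tfrac34\|x\|,\qquad\textrm{for all }x\in Z_k.\]
As $Z_k\cap Z_k^*$ is infinite dimensional, it contains an infinite orthogonal sequence of non-zero positive elements. Apply movability to the right ideals generated by all these elements. We get norm one $x_{kn}\in Z_k$, with $x_{km}\perp x_{kn}$ for $m\neq n$, and mutually orthogonal $y_{kn}\in I^\perp$ with $x_{kn}^*x_{kn}=y_{kn}^*y_{kn}$. Let $Y=\langle\{y_{kn}\}_{k,n}\rangle\subseteq I^\perp$, so $Y+Z\in\LL(A)$, by Lemma~\ref{Ec}\eqref{Ec2}.

For $\sigma\subseteq\mathbb{N}$, let $R_\sigma$ be the closed right ideal generated by $(Y+Z)^\perp$ and all the
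\[r_{kn}=y_{kn}+3^{-k}\chi_\sigma(n)x_{kn}.\]
Consider a finite sum $r=v+\sum r_{kn}b_{kn}$, where $v\in(Y+Z)^\perp$ and $b_{kn}\in\At$. Its components in $(Y+Z)^\perp$, $Y$ and $Z$ are orthogonal so, for each $k$,
\[\Big\|\sum_{n\in\sigma}x_{kn}b_{kn}\Big\|^2=\Big\|\sum_{n\in\sigma}b_{kn}^*y_{kn}^*y_{kn}b_{kn}\Big\|\leq\|r\|^2.\]
Thus $\|a_1^*r\|\leq\sum_k3^{-k}\|r\|=\frac12\|r\|$, and hence $\|a_1^*p_{R_\sigma}\|\leq\frac12$. It only remains to find $\sigma$ with $R_\sigma^\perp=\{0\}$.

Say $0\neq w\in R_\sigma^\perp$. As $w\in(Y+Z)^{\perp\perp}$, we have $w=y+z$ with $y\in Y$ and $z\in Z$, and
\[y_{kn}^*y=-3^{-k}\chi_\sigma(n)x_{kn}^*z,\qquad\textrm{for all }k,n.\]
If $z=0$ then $y\in Y\cap Y^\perp=\{0\}$, so we may assume $\|z\|=1$. Choose $k$ with $\|z-a_k\|<\frac14$, so $\|x_{kn}^*z\|\geq\frac12$, for all $n$. Then $\|y_{kn}^*y\|$ is at least $3^{-k}/2$ for $n\in\sigma$, and is zero otherwise. For any $d\in A$ with $\|d-y\|<3^{-k}/4$, it follows that
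\[\sigma=\{n:\|y_{kn}^*d\|>3^{-k}/4\}.\]
As $d$ can be taken from a fixed countable dense set, $R_\sigma^\perp\neq\{0\}$ for only countably many $\sigma$.
\end{proof}

Together with Theorem~\ref{omreg}, the next result completes the proof of Theorem~\ref{main'}.

\begin{thm}\label{sep}
For separable $A$, the following are equivalent.
\begin{enumerate}
\item\label{sep1} Every dense open projection in $A^{**}$ is regular.
\item\label{sep2} $A$ has an essential ideal $\bigoplus K_i$, with each $K_i$ of the form $M_n(C_0(U))$ or $\mathcal{K}(\ell^2)$.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{itemize}
\item[\eqref{sep1}$\Rightarrow$\eqref{sep2}] Take a maximal orthogonal family $(K_i)$ of non-zero ideals of these forms, and suppose the ideal $J=(\bigoplus K_i)^\perp$ is non-zero. A minimal projection generates an ideal isomorphic to $M_n$ or $\mathcal{K}(\ell^2)$, so $J$ contains none. Applying Lemma~\ref{movable} and Proposition~\ref{nonreg} to $J$, we get a closed right ideal $R\subseteq J$ and $a\in J$ with $J\cap R^\perp=\{0\}$ and $\|ap_R\|<\|a\|$. The open projection of $R+J^\perp$ is then dense but not regular.

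\item[\eqref{sep2}$\Rightarrow$\eqref{sep1}] Say $p_R$ is dense and let $R_i=R\cap K_i$. As $RK_i\subseteq R_i$, we have $K_i\cap R_i^\perp=\{0\}$. We claim that $\|bp_{R_i}\|=\|b\|$, for all $b\in K_i$. If $K_i=\mathcal{K}(\ell^2)$ then simply $R_i=K_i$.

If $K_i=M_n(C_0(U))$, we argue as in \cite{AkemannEilers2002} \S2.3. Given non-empty open $V\subseteq U$, choose $t\in V$ and $r\in R_i$ maximizing the rank of $r(t)$. Near $t$, the rank of $r$ is constant and so its range projection $q$ is continuous. There $q$ also fixes every $s\in R_i$, as $rr^*+ss^*$ can not have larger rank. So $f(1-q)\in K_i\cap R_i^\perp$, for all continuous $f$ with compact support near $t$, which forces $q(t)=1$. Thus $\|bp_{R_i}\|\geq\|b(t)\|$ for a dense set of $t$, proving the claim.

For $a\in A$ and contractions $x\in K_i$, we now have $\|xa\|=\|xap_{R_i}\|\leq\|ap_R\|$. As $\bigoplus K_i$ is essential, $\|a\|\leq\|ap_R\|$.\qedhere
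\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main2}]
If $A_\mathrm{II}\vee A_\mathrm{III}\neq\{0\}$ then, by Theorem~\ref{main}\eqref{main1}, it contains a non-zero annihilator $B$ whose dense open projections are all regular. By Theorem~\ref{sep}, $B$ has a non-zero commutative hereditary C*-subalgebra. But $B$ is contained in the antiliminal ideal $A_\mathrm{I}^\perp$, a contradiction. Hence $A_\mathrm{IV}=A_\mathrm{I}^\perp$.
\end{proof}

\subsection{Coronas and Ultrapowers}

\begin{dfn}
We call $A$ \emph{$\sigma$-closed} if $\bigcap E_{c_n}\neq\{0\}$ whenever $(c_n)\subseteq A^1_+$ and $(E_{c_n})$ is a decreasing sequence of non-zero right ideals.
\end{dfn}

Coronas of $\sigma$-unital C*-algebras and ultrapowers along free ultrafilters on $\mathbb{N}$ are countably degree-1 saturated (see \cite{FarahHart2013}). In particular, countably many conditions $\|P_n(z)\|=r_n$, where the $P_n$ are degree one *-polynomials with coefficients in the algebra, have a common solution in the unit ball whenever every finite subfamily does. Applying this to $\|z\|=1$ and $\|c_nz-z\|=0$ shows that these algebras are $\sigma$-closed.

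\begin{lem}\label{generic}
Let $A$ be $\sigma$-closed and let $I$ be a non-zero right ideal. For each $n$, let $\mathcal{D}_n$ be a family of right ideals such that every non-zero right ideal contained in $I$ contains a non-zero member of $\mathcal{D}_n$. Then some non-zero $z\in I$ lies in a member of every $\mathcal{D}_n$. In particular, countable intersections of large right ideals are large.
\end{lem}

\begin{proof}
Using Lemma~\ref{Ec}\eqref{Ec1}, recursively choose $I_n\in\mathcal{D}_n$ and $c_n\in I_n\cap A^1_+$ so that $I\supseteq I_1\supseteq E_{c_1}\supseteq I_2\supseteq E_{c_2}\supseteq\ldots$ are all non-zero. Take non-zero $z\in\bigcap E_{c_n}$.
\end{proof}

\begin{thm}\label{AW}
If $A$ is $\sigma$-closed then $\LL(A)$ is orthomodular. Moreover, $Q$ is an AW*-algebra containing $A$ whose projection lattice is orthoisomorphic to $[A]^\perp$.
\end{thm}

\begin{proof}
Let $R$ be a closed right ideal and let $p=p_R$. Let $\mathcal{D}_n$ consist of the right ideals $J$ for which there is $e\in R\cap A^1_+$ with
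\[z^*(p-e)z\leq\tfrac1nz^*z,\qquad\textrm{for all }z\in J.\]
Given a non-zero right ideal $I$, set $\lambda=\sup\{\|z^*pz\|:z\in I,\ \|z\|=1\}$. Considering $z(z^*z+\epsilon)^{-1/2}$ shows that $z^*pz\leq\lambda z^*z$, for all $z\in I$. On the other hand, $\|z^*ez\|>\lambda-\frac1n$, for some norm one $z\in I$ and $e\in R\cap A^1_+$, so $\lambda-\frac1n-e$ is not positive on $I$. By Lemma~\ref{cut}, $e-\lambda+\frac1n$ is positive on a non-zero right ideal $J\subseteq I$, and then $J\in\mathcal{D}_n$.

By Lemma~\ref{generic}, every non-zero right ideal therefore contains some $z\neq0$ for which there are $e_n\in R\cap A^1_+$ with $\|(p-e_n)z\|^2\leq\|z^*(p-e_n)z\|\to0$. Then $pz\in R$ and $z-pz\in R^\perp$, so $R+R^\perp$ is large. In particular, if $p$ is dense then $R$ is large. In that case $\|ap\|^2-a^*a$ is positive on $A$, for all $a\in A$, by Lemma~\ref{cut}, so $p$ is regular. Thus $\LL(A)$ is orthomodular, by Theorem~\ref{omreg}.

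If $m_n\to m$ in norm in $A^{**}$ then $\bigcap D_{m_n}\subseteq D_m$. So $Q_0$ is norm closed, by Lemma~\ref{generic}, and likewise so is $N$. Thus $Q$ is a C*-algebra, and the rest is Proposition~\ref{Baer}.
\end{proof}

The following result completes the proof of Theorem~\ref{main}.

\begin{thm}\label{III}
If $A$ is $\sigma$-closed then $A_\mathrm{II}=A_\mathrm{IV}=\{0\}$.
\end{thm}

\begin{proof}
Theorem~\ref{AW} gives $A_\mathrm{IV}=\{0\}$. It remains to show that $[R]$ is not modular, for any non-zero $R\in\LL(A)$ contained in $A_\mathrm{I}^\perp$.

Take $(Y_n)$ as in Lemma~\ref{halve} and let $\mathcal{D}_n=\{E_{v^*v}:v\in Y_n,\ \|v\|\leq1\}$. Given a non-zero right ideal $I\subseteq R$, Lemma~\ref{twin} gives non-zero $a\in Y_n$ with $a^*a\in I$. For $0<t<\|a\|^2$, the element $v=a\max(a^*a,t)^{-1/2}\in Y_n$ has $v^*v=\min(a^*a/t,1)$, so $\{0\}\neq E_{v^*v}\subseteq I$. By Lemma~\ref{generic}, we have $z\neq0$ and $v_n\in Y_n$ with $v_n^*v_nz=z$, for all $n$. Relabelling the $v_nz$, we get mutually orthogonal $x_0,y_0,x_1,y_1,\ldots\in R$ with $x_n^*x_n=y_n^*y_n=z^*z$.

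We now imitate the usual failure of modularity in Hilbert space. Let $y=\sum2^{-n}y_n$ and
\[S=\langle\{x_n\}_n\rangle,\qquad T=S\vee\langle y\rangle\qquad\textrm{and}\qquad U=\langle\{x_n+4^{-n}y_n\}_n\rangle,\]
so $S\subsetneqq T\subseteq S\vee U$. As $2^ny_n-y_0\perp T$ and $y_n-4^{-n}x_n\perp U$, any $w\in T\cap U$ satisfies
\[y_0^*w=2^ny_n^*w=2^{-n}x_n^*w,\qquad\textrm{for all }n.\]
The right hand side tends to $0$, so all these terms vanish and $w\in U\cap U^\perp=\{0\}$. Thus $T\cap(S\vee U)=T\neq S=S\vee(T\cap U)$.
\end{proof}

\subsection{Examples}

\begin{xpl}[Type IV algebras]
A simple non-elementary C*-algebra is antiliminal. So the UHF algebras, the Cuntz algebras and the Jiang--Su algebra are all of type IV. In particular, the annihilators of the CAR algebra are not even orthomodular, and the CAR algebra has a non-regular dense open projection. As no non-zero separable C*-algebra is of type II, there is also no separable finite one of the kind sought in \cite{Bice2013} \S3.11.
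\end{xpl}

\begin{xpl}[Ultrapowers change the type]
If $A$ is antiliminal then so is any ultrapower of $A$ along a free ultrafilter on $\mathbb{N}$. For a norm one positive element $c$ of the ultrapower lifts to a sequence of norm one $c_n\in A_+$, and we can choose norm one $a_n$ with $a_n^2=0$ in the hereditary C*-subalgebra generated by $(c_n-1+1/n)_+$. These represent a non-zero $a=cac$ with $a^2=0$. So every separable antiliminal C*-algebra is of type IV, while these ultrapowers are of type III.
\end{xpl}

\begin{xpl}[The Calkin algebra]
The Calkin algebra $A$ is an antiliminal corona and so is of type III. As it has real rank zero, $[A]^\perp$ is the completion by cuts of its poset of projections (see \cite{Bice2013} \S3.5). By Theorem~\ref{AW}, this completion is the projection lattice of the AW*-algebra $Q$. Here $Q$ is a factor, as $A$ is simple and each central projection $p\in Q$ is determined by the ideal $pQ\cap A$. It is of type III because the lattice below a finite projection is modular (see \cite{Kaplansky1951}).
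\end{xpl}

\begin{xpl}[AW*-algebras]
Lastly, here is how Theorem~\ref{omreg} contains the normality theorem of \cite{ArulseelanHanson2026}. Let $(p_\lambda)$ be an increasing net of projections in an AW*-algebra $A$, with lattice supremum $p$, and say $a\geq p_\lambda$, for all $\lambda$. Then $b=(a+\epsilon)^{-1/2}$ satisfies $\|bp_\lambda\|\leq1$, so $1-b^2$ is positive on $I=\bigcup p_\lambda A$. As $I$ is tame, $1-b^2$ is positive on $\langle I\rangle=pA$. Thus $\|bp\|\leq1$, i.e. $p\leq a+\epsilon$, for all $\epsilon>0$.
\end{xpl}

\end{document}
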